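\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathsf{Alg}\,}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Free Corecursive Algebras and Reversible Categories]{Free Corecursive Algebras, Reversible Categories\\ and Pure Semisimplicity}
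\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{corecursive algebra, terminal coalgebra, locally presentable category, pure semisimple category}

\begin{abstract}
Ad\'amek, Haddadi and Milius conjectured that, for every accessible endofunctor of a locally presentable category, a free corecursive algebra is the coproduct of the terminal coalgebra and a free algebra. We disprove this, and we determine the exact range of the formula in two settings. It holds for all finitary endofunctors of a locally finitely presentable category iff for any two distinct morphisms $P\rightrightarrows Q$ between finitely presentable objects there exists a morphism $Q\to P$. If the category is also additive, the formula holds for all accessible endofunctors iff the category is pure semisimple. For posets, groups, monoids and abelian groups it holds for all finitary endofunctors, but not for all accessible ones.
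\end{abstract}

\maketitle

\section{Introduction}

A coalgebra for an endofunctor $H$ can be read as a system of recursive equations, and a coalgebra-to-algebra morphism as a solution of that system. Algebras in which every system has exactly one solution are called corecursive; they were studied by V.~Capretta, T.~Uustalu and V.~Vene \cite{cuv}. The free corecursive algebra $MY$ on an object $Y$ was described by J.~Ad\'amek, M.~Haddadi and S.~Milius \cite{ahm} by the \emph{coproduct formula}
\[
MY=T\oplus FY.
\]
In it $T$ is the terminal coalgebra with its structure inverted, $FY$ is the free algebra on $Y$, and $\oplus$ is the coproduct of algebras. Their main result \cite[Theorem~4.6]{ahm} establishes the formula for accessible endofunctors of locally presentable categories under two assumptions: the functor preserves monomorphisms, and the category has constructive monomorphisms. They showed that the first assumption is not needed for set functors, and they conjectured that both can be dropped in general \cite[Remark~4.3]{ahm}. Ad\'amek and Milius \cite{am} later proved the formula for functors on hyper-extensive categories which preserve countable coproducts and have a terminal coalgebra.

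We show that the conjecture is false, and that neither of the two assumptions can be omitted, even for finitary functors. One counterexample is a functor on two-sorted sets, where monomorphisms are constructive. Another one is a stream functor $HX=A\times X$ on commutative rings, which preserves monomorphisms.

Our main result determines the categories in which the conjecture is true for finitary functors. The answer does not mention monomorphisms. Call a category \emph{reversible} if
\[
f\neq g\colon P\to Q\qquad\text{implies that a morphism }Q\to P\text{ exists}.
\]
We prove that the coproduct formula holds for all finitary endofunctors of a locally finitely presentable category iff its finitely presentable objects form a reversible category (Theorem~\ref{t:main}). Posets, groups, monoids, modules and Boolean algebras have this property; graphs, semigroups and commutative rings do not. The proof in \cite{ahm} embeds $T\oplus FY$ into an algebra known to be corecursive. Ours uses a zero-one law for solutions instead. It also gives a relative formula, valid for every finitary endofunctor of every locally finitely presentable category:
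\[
M(Z+Y)=MZ\oplus FY\qquad\text{whenever a morphism }Y\to MZ\text{ exists}.
\]

For accessible functors reversibility is still necessary, but it is no longer sufficient. We give a sufficient condition and a method for constructing counterexamples, and for additive locally finitely presentable categories the two meet: the formula holds for all accessible endofunctors iff every pure monomorphism splits (Theorem~\ref{t:additive}). Thus for left modules over a ring the conjecture is true precisely when the ring is left pure semisimple. The same method refutes the conjecture for groups, monoids and posets. An exact criterion for accessible functors on arbitrary locally presentable categories remains open.

\section{The Coproduct Formula}

Throughout the paper $\A$ is a locally presentable category and $H\colon\A\to\A$ is an accessible functor, see \cite{ar}. \emph{Finitary} means that filtered colimits are preserved. We write $S\bullet P$ for the coproduct of copies of $P$ indexed by a set $S$, and $\inj_x$ ($x\in S$) for its injections.

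\begin{defi}[See \cite{cuv}]
A \emph{solution} of a coalgebra $e\colon X\to HX$ in an algebra $a\colon HA\to A$ is a morphism $s\colon X\to A$ with $s=a\cdot Hs\cdot e$. The algebra is \emph{corecursive} if every coalgebra has exactly one solution in it.
\end{defi}

Composing a solution with an algebra homomorphism yields a solution of the same coalgebra.

\begin{nota}
Under our assumptions the category $\Alg H$ of algebras is cocomplete, and there exist a terminal coalgebra $\tau\colon T\to HT$, free algebras $FY$ and free corecursive algebras $MY$, see \cite[Sections~3 and~4]{ahm}. We regard $T$ as an algebra via $\tau^{-1}$; it is corecursive. For an algebra $C$ and an object $Y$ we denote by
\[
u\colon C\to C\oplus FY\qquad\text{and}\qquad \eta\colon Y\to C\oplus FY
\]
the canonical morphisms. A homomorphism $h\colon C\oplus FY\to A$ is given by an arbitrary homomorphism $h\cdot u$ and an arbitrary morphism $h\cdot\eta$.

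We say that the coproduct formula \emph{holds for $H$ at $Y$} if $T\oplus FY$ is a free corecursive algebra with universal arrow $\eta$. It \emph{holds for $H$} if it holds at every $Y$.
\end{nota}

\begin{lem}\label{l:unique}
The coproduct formula holds for $H$ at $Y$ iff no coalgebra has two distinct solutions in $T\oplus FY$.
\end{lem}

\begin{proof}
Necessity is clear. Every coalgebra has a solution in $T$, hence in $T\oplus FY$. So the condition implies that $T\oplus FY$ is corecursive. If $A$ is a corecursive algebra, there is exactly one homomorphism $T\to A$, since these homomorphisms are the solutions of $\tau$ in $A$. Therefore $h\mapsto h\cdot\eta$ is a bijection between homomorphisms $T\oplus FY\to A$ and morphisms $Y\to A$.
\end{proof}

\begin{construction}[See {\cite[Section~4]{ahm}}]\label{c:chain}
Put $G=H(-)+Y$. Define a chain $u_{i,j}\colon U_i\to U_j$, indexed by the ordinals, by
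\[
U_0=T,\qquad U_{i+1}=GU_i,\qquad u_{0,1}=\inl\cdot\tau,\qquad u_{i+1,j+1}=Gu_{i,j},
\]
and by colimits at limit ordinals. Let $\lambda$ be a regular cardinal such that $H$ is $\lambda$-accessible. Then $G$ preserves the colimit defining $U_\lambda$. Hence $\beta=u_{\lambda,\lambda+1}\colon U_\lambda\to GU_\lambda$ is invertible, and we have
\begin{equation}\label{e:beta}
\beta\cdot u_{i+1,\lambda}=Gu_{i,\lambda}\qquad(i<\lambda).
\end{equation}
\end{construction}

The next lemma is proved in \cite{ahm} under the assumptions on monomorphisms, which are not needed for accessible functors. It is also an instance of the construction of relatively initial algebras, see \cite{smk}.

\begin{lem}\label{l:chain}
We have $T\oplus FY=U_\lambda$, where $u=u_{0,\lambda}$, and where the algebra structure $b$ and the morphism $\eta$ are given by $[b,\eta]=\beta^{-1}$.
\end{lem}

\begin{proof}
Let $a\colon HA\to A$ and $g\colon Y\to A$ be given, and put $\alpha=[a,g]$. A morphism $h\colon U_\lambda\to A$ is a homomorphism with $h\cdot\eta=g$ iff $h=\alpha\cdot Gh\cdot\beta$. In that case, by \eqref{e:beta}, the morphisms $h_i=h\cdot u_{i,\lambda}$ satisfy $h_{i+1}=\alpha\cdot Gh_i$. Thus $h$ is determined by $h_0$. Moreover $h_0=h_1\cdot u_{0,1}=a\cdot Hh_0\cdot\tau$, so $h_0$ is a homomorphism. Conversely, given a homomorphism $h_0\colon T\to A$, the rule $h_{i+1}=\alpha\cdot Gh_i$ defines a cocone of the whole chain, and $h_\lambda=h_{\lambda+1}\cdot\beta=\alpha\cdot Gh_\lambda\cdot\beta$.
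\end{proof}

\section{Reversible Categories}

We begin with two counterexamples to the conjecture, and then derive a necessary condition from the first one. A class of monomorphisms is \emph{closed under chain colimits} if, for every colimit $c_i\colon C_i\to C$ of a chain indexed by a limit ordinal, it contains each morphism $m\colon C\to D$ for which it contains all $m\cdot c_i$. Monomorphisms are \emph{constructive}, in the sense used in \cite{ahm}, if they are closed under chain colimits and binary coproducts, and include all coproduct injections.

\begin{exa}\label{x:two}
Preservation of monomorphisms cannot be omitted. The category $\Set\times\Set$ has constructive monomorphisms. Put $2=\{0,1\}$ and
\[
H(X,Z)=\begin{cases}(2\times X,\emptyset)&\text{if }Z=\emptyset,\\ (X,\emptyset)&\text{otherwise.}\end{cases}
\]
This is a finitary quotient of the functor $(X,Z)\mapsto(2\times X,\emptyset)$. All coalgebras have an empty second sort, so $T=(2^\omega,\emptyset)$ consists of the binary streams.

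Let $Y=(\emptyset,1)$. An algebra with a morphism from $Y$ consists of a set $A$ with a map $a\colon A\to A$, and a pointed set. A homomorphism from $T$ into it is a map $h\colon 2^\omega\to A$ with $h(0\xi)=h(1\xi)=a(h(\xi))$ for all streams $\xi$. Write $\xi\sim\xi'$ if the two streams differ in finitely many places. Every such $h$ factorizes through $2^\omega/{\sim}$, and it follows that
\[
T\oplus FY=(2^\omega/{\sim},\,1)\qquad\text{with}\qquad a[\xi]=[0\xi].
\]
The equation $x=0x$ has the two solutions $[0^\omega]$ and $[1^\omega]$ in this algebra. The free corecursive algebra is $MY=(1,1)$, since in a corecursive algebra the map $a$ has exactly one fixpoint.
\end{exa}

\begin{exa}\label{x:rings}
Constructivity cannot be omitted either. Let $\A$ be the category of commutative rings, and let $A$ be the group $\mathbb Z\times\mathbb Q/\mathbb Z$ with the multiplication $(n,q)(n',q')=(nn',nq'+n'q)$. The functor $HX=A\times X$ is finitary and preserves monomorphisms, and $T=A^\omega$.

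For $Y=\mathbb Q$ we get $GX=(A\otimes\mathbb Q)\times(X\otimes\mathbb Q)$. Up to isomorphism $u_{0,1}$ is the canonical map $T\to T\otimes\mathbb Q$, and $G$ sends it to an isomorphism. By Lemma~\ref{l:chain}, therefore, $T\oplus FY=T\otimes\mathbb Q$, and $u$ is that canonical map.

Consider the ring endomorphism $\varphi(n,q)=(n,0)$ of $A$. The algebra structure $b\colon A\times(T\otimes\mathbb Q)\to T\otimes\mathbb Q$ vanishes on elements of finite additive order, hence $b(\varphi(x),-)=b(x,-)$. Consequently $s=u\cdot\varphi^\omega$ satisfies
\[
s(x\xi)=b(\varphi(x),s(\xi))=b(x,s(\xi))\qquad(x\in A,\ \xi\in T).
\]
So $s$ and $u$ are both solutions of $\tau$. They are distinct: the stream $\xi=\bigl((0,\frac1{n+1})\bigr)_{n<\omega}$ has infinite additive order, whence $u(\xi)\neq0=s(\xi)$.
\end{exa}

\begin{defi}
A category is \emph{reversible} if for every pair of distinct morphisms $f,g\colon P\to Q$ there exists a morphism from $Q$ to $P$. A locally finitely presentable category is \emph{finitely reversible} if its full subcategory of finitely presentable objects is reversible.
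\end{defi}

\begin{exa}\label{x:rev}\hfill
\begin{enumerate}
\item If every non-initial object has a global element, the category is reversible: use $Q\to1\to P$. This covers sets, posets, lattices, small categories and simplicial sets. It also covers all categories with a zero object, such as groups, monoids and modules.
\item Boolean algebras are reversible, because every nontrivial Boolean algebra has a morphism into the initial one.
\item The following categories are not finitely reversible: $\Set\times\Set$, with $P=(1,\emptyset)$ and $Q=(2,1)$; graphs, with $P$ a vertex and $Q$ an edge; semigroups, with $P$ free on one generator and $Q$ a two-element semilattice; commutative rings, with $P=\mathbb Z[x]$ and $Q=\mathbb Z/2$.
\end{enumerate}
\end{exa}

\begin{thm}\label{t:necessary}
Let $f,g\colon P\to Q$ be distinct morphisms between $\lambda$-presentable objects, and let $\A(Q,P)=\emptyset$. Then the coproduct formula fails at $Y=Q$ for some $\lambda$-accessible endofunctor.
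\end{thm}

\begin{proof}
(1) Let $\Lambda\colon\A\to\Set$ be the coequalizer of the two natural transformations from $\A(Q,-)$ to the constant functor $2$. Thus $\Lambda Z=\{[0],[1]\}$, where $[0]=[1]$ iff a morphism $Q\to Z$ exists. Define $\lambda$-accessible functors by
\[
\Phi Z=\Lambda Z\times\A(P,Z)\qquad\text{and}\qquad HZ=\Phi Z\bullet P.
\]
Since $T\cong HT$ has a morphism into $P$, there is no morphism $Q\to T$. Hence $[0]\neq[1]$ in $\Lambda T$.

For $k=0,1$ we have the coalgebra $e_k=\inj_{([k],\id)}\colon P\to HP$. Every morphism $s\colon P\to Z$ satisfies $Hs\cdot e_k=\inj_{([k],s)}$. In particular, the solution $t_k$ of $e_k$ in $T$ satisfies $\tau\cdot t_k=\inj_{([k],t_k)}$. The algebra $T\oplus FQ$ admits a morphism from $Q$, so $e_0$ and $e_1$ have the same solutions in it. Thus $u\cdot t_0$ and $u\cdot t_1$ both solve $e_0$, and it remains to show that they are distinct.

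(2) In the chain of Construction~\ref{c:chain} put
\[
t_k^i=u_{0,i}\cdot t_k\colon P\to U_i\qquad\text{and}\qquad x_k^i=([k],t_k^i)\in\Phi U_i.
\]
The connecting maps $\Phi u_{i,j}$ send $x_k^i$ to $x_k^j$. We prove by induction on $j$ that $x_0^j\neq x_1^j$, and that $t_0^j\neq t_1^j$ if $j>0$. The case $j=0$ holds by (1). For $j>0$ we have
\[
U_j=\colim_{i<j}U_{i+1}=S\bullet P+Q,\qquad\text{where}\quad S=\colim_{i<j}\Phi U_i.
\]
Let $x_k\in S$ be the image of $x_k^0$. Since $S$ is a directed colimit of sets, the induction hypothesis gives $x_0\neq x_1$. From $t_k^1=\inl\cdot\inj_{x_k^0}$ we get $t_k^j=\inl\cdot\inj_{x_k}$. Let $h\colon S\bullet P+Q\to Q$ be $f$ on the copy of $P$ indexed by $x_0$, let it be $g$ on all other copies, and the identity on $Q$. Then $h\cdot t_0^j=f\neq g=h\cdot t_1^j$. Hence $t_0^j\neq t_1^j$, and so $x_0^j\neq x_1^j$.

For $j=\lambda$ this is the desired inequality, by Lemma~\ref{l:chain}.
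\end{proof}

\begin{cor}\label{c:necessary}
If the coproduct formula holds for all accessible endofunctors of $\A$, then $\A$ is reversible.
\end{cor}

Indeed, any two objects are $\lambda$-presentable for some $\lambda$.

\section{Finitary Functors}

In this section $\A$ is locally finitely presentable and $H$ is finitary. We prove the converse of Theorem~\ref{t:necessary} for this case, working with an arbitrary algebra $C$ in place of $T$.

The main step shows that a solution in $C\oplus FY$ does not depend on the generators. Think of the elements of $C\oplus FY$ as terms, and suppose that two interpretations of the generators are given. A binary stream $\xi$ then determines a mixed interpretation, which uses the $\xi_n$-th one for generators at depth $n$. The value of a term depends only on a finite prefix of $\xi$. The value of a solution, however, is not affected by changes to a finite prefix. As in Kolmogorov's zero-one law, it must be constant.

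\begin{prop}[Zero-one law]\label{p:zeroone}
Let $f_0,f_1\colon C\oplus FY\to D$ be homomorphisms with $f_0\cdot u=f_1\cdot u$. Then $f_0\cdot s=f_1\cdot s$ for every solution $s\colon X\to C\oplus FY$ of a coalgebra $e\colon X\to HX$.
\end{prop}

\begin{proof}
Denote the structures of $C\oplus FY$ and $D$ by $b$ and $d$, respectively.

(1) Let $D_n=D^{2^n}$ be the power in $\A$ with projections $p_w$ indexed by the binary words $w$ of length $n$. Define $j_n\colon D_n\to D_{n+1}$ and $d_n\colon HD_n\to D_{n+1}$ by
\[
p_{wi}\cdot j_n=p_w\qquad\text{and}\qquad p_{iw}\cdot d_n=d\cdot Hp_w\qquad(i=0,1).
\]
Let $c_n\colon D_n\to D^*$ be a colimit of the chain of the morphisms $j_n$. We have $j_{n+1}\cdot d_n=d_{n+1}\cdot Hj_n$, since the composite of either side with $p_{iwk}$ is $d\cdot Hp_w$. As $H$ is finitary, there is a unique algebra structure $d^*\colon HD^*\to D^*$ with
\[
d^*\cdot Hc_n=c_{n+1}\cdot d_n.
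\]
From $d_0=j_0\cdot d$ we see that $c_0\colon D\to D^*$ is a homomorphism.

Every stream $\xi\in2^\omega$ defines $p_\xi\colon D^*\to D$ by $p_\xi\cdot c_n=p_{\xi_0\cdots\xi_{n-1}}$. By precomposing with the morphisms $Hc_n$ we obtain
\begin{equation}\label{e:shift}
p_{i\xi}\cdot d^*=d\cdot Hp_\xi\qquad(i=0,1).
\end{equation}
In particular, $p_{0^\omega}$ and $p_{1^\omega}$ are homomorphisms.

(2) Let $h\colon C\oplus FY\to D^*$ be the homomorphism with
\[
h\cdot u=c_0\cdot f_0\cdot u\qquad\text{and}\qquad h\cdot\eta=c_1\cdot\langle f_0\cdot\eta,f_1\cdot\eta\rangle.
\]
The homomorphisms $p_{i^\omega}\cdot h$ and $f_i$ agree on $u$ and on $\eta$, so they are equal. Put $s_\xi=p_\xi\cdot h\cdot s$. Our task is to prove $s_{0^\omega}=s_{1^\omega}$.

From $s=b\cdot Hs\cdot e$ and \eqref{e:shift} we get
\[
s_{i\xi}=p_{i\xi}\cdot d^*\cdot H(h\cdot s)\cdot e=d\cdot Hs_\xi\cdot e.
\]
The right-hand side does not depend on $i$. By induction on the length, $s_{w\xi}=s_{w'\xi}$ for all words $w,w'$ of equal length.

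(3) Let $k\colon K\to X$ have a finitely presentable domain. Then $h\cdot s\cdot k$ factorizes through some $c_n$. Hence $s_\xi\cdot k$ depends only on the first $n$ letters of $\xi$. Together with (2) this yields
\[
s_{0^\omega}\cdot k=s_{0^n1^\omega}\cdot k=s_{1^\omega}\cdot k.
\]
The morphisms $k$ are collectively epic, so $s_{0^\omega}=s_{1^\omega}$.
\end{proof}

\begin{thm}\label{t:relative}
Let $(C,c)$ be an algebra and $Y$ an object. Suppose that every finitely presentable object with a morphism into $Y$ also has a morphism into $C$. Then, for every coalgebra $e$, composition with $u$ is a bijection from the solutions of $e$ in $C$ to the solutions of $e$ in $C\oplus FY$.
\end{thm}

\begin{proof}
Consider the homomorphisms
\[
f_0=C\oplus F\inl,\quad f_1=C\oplus F\inr\colon\quad C\oplus FY\to C\oplus F(Y+Y).
\]
They satisfy $f_0\cdot u=f_1\cdot u$, and we claim that $u$ is their equalizer in $\A$.

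Assume first that a morphism $g\colon Y\to C$ exists. Let $r\colon C\oplus FY\to C$ be the homomorphism given by $\id_C$ and $g$. Let $r'\colon C\oplus F(Y+Y)\to C\oplus FY$ be the one given by $u$ and $[\eta,u\cdot g]$. Then
\[
r\cdot u=\id,\qquad r'\cdot f_0=\id,\qquad r'\cdot f_1=u\cdot r,
\]
so $u$ is a split equalizer. In general, $Y$ is a filtered colimit of finitely presentable objects $Y_j$, and the first case applies to each $Y_j$. The functors $F$ and $C\oplus(-)$ preserve filtered colimits. So does the forgetful functor of $\Alg H$, because $H$ is finitary. Thus the diagram formed by $u,f_0,f_1$ for $Y$ is the filtered colimit of the corresponding diagrams for the objects $Y_j$. Filtered colimits commute with equalizers in $\A$, which proves the claim.

Now let $s$ be a solution of $e$ in $(C\oplus FY,b)$. By Proposition~\ref{p:zeroone} and the claim, $s=u\cdot t$ for a unique morphism $t$. We have
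\[
u\cdot t=b\cdot Hu\cdot Ht\cdot e=u\cdot c\cdot Ht\cdot e.
\]
Since $u$ is monic, $t$ is a solution of $e$ in $C$.
\end{proof}

\begin{cor}\label{c:relative}
For every finitary endofunctor of a locally finitely presentable category:
\begin{enumerate}[label=(\alph*)]
\item $M(Z+Y)=MZ\oplus FY$ whenever a morphism $Y\to MZ$ exists;
\item $MY=T\oplus FY$ whenever a morphism $Y\to T$ exists;
\item if $H1$ has a global element, then $MY=T\oplus FY$ for all $Y$.
\end{enumerate}
\end{cor}

Indeed, the algebra $MZ\oplus FY$ in (a) is corecursive by Theorem~\ref{t:relative}, and its homomorphisms into a corecursive algebra $A$ correspond to the morphisms $Z+Y\to A$. For (b) take $C=T$ and use Lemma~\ref{l:unique}. In (c) the coalgebra $1\to H1$ provides morphisms $Y\to1\to T$.

\begin{thm}\label{t:main}
For every locally finitely presentable category $\A$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
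\item the coproduct formula holds for all finitary endofunctors of $\A$;
\item for every finitary endofunctor, every algebra $C$ and every object $Y$, a coalgebra with exactly one solution in $C$ has exactly one solution in $C\oplus FY$;
\item $\A$ is finitely reversible.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) follows from Lemma~\ref{l:unique}, and (i)$\Rightarrow$(iii) is Theorem~\ref{t:necessary} for $\lambda=\omega$.

(iii)$\Rightarrow$(ii): Let $t$ be the unique solution of $e\colon X\to HX$ in $C$. Then $u\cdot t$ is a solution in $C\oplus FY$. Suppose that $s$ is a different one. Choose $k\colon K\to X$ with $K$ finitely presentable and $s\cdot k\neq u\cdot t\cdot k$.

Let $y\colon Y'\to Y$ be any morphism with $Y'$ finitely presentable. The first two injections $K\to K+K+Y'$ are distinct, since their composites with
\[
[s\cdot k,\ u\cdot t\cdot k,\ \eta\cdot y]\colon K+K+Y'\to C\oplus FY
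\]
are distinct. By (iii) there is a morphism $K+K+Y'\to K$, and hence a morphism $Y'\to K$. Composing it with $t\cdot k$ we get a morphism $Y'\to C$. Thus Theorem~\ref{t:relative} applies and gives $s=u\cdot t$, a contradiction.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}[label=(\alph*)]
\item In \cite[Theorem~4.15]{ahm} the Eilenberg-Moore algebras for the monad of free corecursive algebras are identified with the Bloom algebras. That proof uses the assumptions on monomorphisms only through the coproduct formula. The result therefore extends to all finitary functors on finitely reversible categories.
\item An algebra is \emph{finitary corecursive} if every coalgebra on a finitely presentable object has a unique solution in it. The initial such algebra $R$ has an invertible structure, see \cite[Section~8]{ahm}, and so it has a homomorphism into $T$. By (ii), $R\oplus FY$ is finitary corecursive whenever $\A$ is finitely reversible.

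In every other locally finitely presentable category this fails for the functor of Theorem~\ref{t:necessary}. The solutions of $e_0$ and $e_1$ in $R$ yield two solutions of $e_0$ in $R\oplus FQ$, and their images $u\cdot t_0$ and $u\cdot t_1$ in $T\oplus FQ$ are distinct. Thus \cite[Corollary~8.8]{ahm}, which is stated for all finitary functors on hyper-extensive categories such as $\Set\times\Set$, needs an additional hypothesis.
\end{enumerate}
\end{rem}

\section{Accessible Functors}

We return to accessible functors on locally presentable categories. We first give sufficient conditions for the coproduct formula. Case (c) of the next theorem contains \cite[Theorem~4.6]{ahm}, while case (a) puts no preservation condition on the functor.

\begin{thm}\label{t:sufficient}
Put $G=H(-)+Y$. The coproduct formula holds for $H$ at $Y$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
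\item split monomorphisms are closed under chain colimits, and $\A(Y,T)\neq\emptyset$;
\item monomorphisms are closed under chain colimits and preserved by $G$, and $\A(Y,T)\neq\emptyset$;
\item monomorphisms are closed under chain colimits and preserved by $G$, and all injections $\inl\colon HZ\to GZ$ are monic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal M$ be the class of split monomorphisms in case (a), and the class of all monomorphisms otherwise. In each case $G$ preserves $\mathcal M$, and $g\cdot f\in\mathcal M$ implies $f\in\mathcal M$.

Let $s,s'$ be solutions of a coalgebra $e$ in $T\oplus FY=U_\lambda$, and let $q\colon U_\lambda\to C$ be their coequalizer in $\A$. We have $\beta\cdot s=\inl\cdot Hs\cdot e$, and the same for $s'$. Hence $Gq\cdot\beta$ merges $s$ and $s'$, and there is $c\colon C\to GC$ with $c\cdot q=Gq\cdot\beta$. We prove by induction on $i\leq\lambda$ that $q_i=q\cdot u_{i,\lambda}$ lies in $\mathcal M$. For $i=\lambda$ this shows that $q$ is monic, so $s=s'$.

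The limit steps hold by assumption. The successor steps follow from $c\cdot q_{i+1}=Gq_i$, see \eqref{e:beta}. For $i=0$ we have
\begin{equation}\label{e:base}
c\cdot q_0=c\cdot q_1\cdot u_{0,1}=\inl\cdot Hq_0\cdot\tau,
\end{equation}
and we use that every coalgebra homomorphism with domain $T$ is a split monomorphism.

In cases (a) and (b) choose $g\colon Y\to T$. By \eqref{e:base}, $q_0$ is a coalgebra homomorphism from $T$ to the coalgebra $[\id,Hq_0\cdot\tau\cdot g]\cdot c\colon C\to HC$. Thus $q_0\in\mathcal M$.

In case (c) factorize $q_0=m\cdot p$, with $p\colon T\to I$ a strong epimorphism and $m$ monic. Then \eqref{e:base} reads $(c\cdot m)\cdot p=(Gm\cdot\inl)\cdot(Hp\cdot\tau)$, and $Gm\cdot\inl$ is monic. The diagonal fill-in $I\to HI$ makes $p$ a coalgebra homomorphism. So $p$ is monic, and hence so is $q_0$.
\end{proof}

\begin{cor}\label{c:sufficient}
If $\A$ is reversible and its split monomorphisms are closed under chain colimits, then the coproduct formula holds for all accessible endofunctors.
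\end{cor}

Indeed, suppose that a coalgebra $X$ has two distinct solutions in $T\oplus FY$. Reversibility then gives morphisms $Y\to T\oplus FY\to X\to T$, which contradicts case (a).

We now prepare counterexamples in reversible categories. The idea is to apply an infinitary operation to a sequence $y,\sigma y,\sigma^2y,\ldots$ in such a way that the result ignores the first entry. That result solves a recursive equation, but it can still depend on $y$. For a global element $p\colon1\to Z$ we also write $p$ for every composite $K\to1\to Z$.

\begin{defi}\label{d:model}
A \emph{shape} in $\A$ consists of objects $K,X,W$ and morphisms $l_n\colon K\to W$ ($n\geq1$) and $r\colon X\to W$. A \emph{model} of the shape is an object $Z$ with a global element $o\colon1\to Z$ and with functions
\[
\sigma\colon\A(K,Z)\to\A(K,Z),\quad w\colon\A(K,Z)^\omega\to\A(W,Z),\quad\theta\colon\A(X,Z)\to\A(X,Z)
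\]
satisfying the following axioms:
\begin{enumerate}[label=(M\arabic*)]
\item $w(x)\cdot l_{n+1}=\sigma(x_n)$ for every sequence $x=(x_0,x_1,\ldots)$ and every $n<\omega$;
\item $w(x_0,\,h\cdot l_1,\,h\cdot l_2,\ldots)\cdot r=\theta(h\cdot r)$ for all $x_0\colon K\to Z$ and $h\colon W\to Z$;
\item $\sigma(p)=o$, $w(p,p,\ldots)=o$ and $\theta(p)=o$ for every $p\colon1\to Z$.
\end{enumerate}
The model is \emph{proper} if $w(y,\sigma y,\sigma^2y,\ldots)\cdot r\neq o$ for some $y\colon K\to Z$.
\end{defi}

\begin{prop}\label{p:model}
If a shape has a proper model, then the coproduct formula fails at $Y=K$ for an accessible functor $H$ with $H1\cong1$. If $1,K,X,W$ are $\aleph_1$-presentable, then $H$ is $\aleph_1$-accessible.
\end{prop}

\begin{proof}
(1) Giving $o,\sigma,w,\theta$ on an object $Z$ is the same as giving an algebra structure for the functor
\[
H_0Z=1+\A(K,Z)\bullet K+\A(K,Z)^\omega\bullet W+\A(X,Z)\bullet X.
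\]
Each side of each axiom contains exactly one operation. Hence each axiom states that the structure $H_0Z\to Z$ merges the components of a pair of natural transformations $\A(R,-)\bullet S\rightrightarrows H_0$. Here $R$ represents the variables of the axiom, and $S$ is the domain of its two sides. Explicitly, $(R,S)$ is $(\omega\bullet K,K)$ for each $n$ in (M1), it is $(K+W,X)$ in (M2), and it is $(1,K)$, $(1,W)$ and $(1,X)$ in (M3).

Let $H_0\to H$ be the joint coequalizer of all these pairs. Then $H$ is accessible, and it is $\aleph_1$-accessible under the additional hypothesis. Its algebras are the models, and homomorphisms are the morphisms preserving $o,\sigma,w,\theta$.

A morphism out of $H_01=1+K+W+X$ merges the pairs of (M3) iff it factorizes through the split epimorphism $H_01\to1$. In that case it merges all the other pairs too. Thus $H1\cong1$, and so $T=1$.

(2) In the model $T\oplus FK$ put
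\[
x=(\eta,\sigma\eta,\sigma^2\eta,\ldots),\qquad h=w(x),\qquad z=h\cdot r.
\]
By (M1) we have $h\cdot l_n=x_n$ for all $n\geq1$. So (M2) gives $z=\theta(z)$. By (M3) also $o=\theta(o)$. The fixpoints of $\theta$ are the solutions of the coalgebra $X\to H_0X\to HX$ given by the injection indexed by $\id_X$ in the last summand of $H_0X$.

It remains to show $z\neq o$. Let $Z$ be a proper model, as witnessed by $y$. By (M3), $o\colon1\to Z$ is a homomorphism. Together with $y$ it defines a homomorphism $f\colon T\oplus FK\to Z$, and
\[
f\cdot z=w(y,\sigma y,\sigma^2y,\ldots)\cdot r\neq o=f\cdot o.\qedhere
\]
\end{proof}

\begin{rem}\label{r:transfer}
Definition~\ref{d:model} only involves morphisms between the objects $1,K,X,W,Z$. Therefore a full embedding which preserves the terminal object preserves proper models.
\end{rem}

\section{Additive Categories}

For additive locally finitely presentable categories we prove that the condition of Corollary~\ref{c:sufficient} is also necessary. Functors are not required to be additive. We begin with a source of proper models.

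\begin{lem}\label{l:additive}
Let $\A$ be additive. Let morphisms $m=[m_n]_{n<\omega}\colon\omega\bullet D\to C$, $t\colon C\to C$ and $p\colon C\to D$ satisfy
\[
t\cdot m_0=0,\qquad t\cdot m_{n+1}=m_n,\qquad p\cdot m_0=\id,\qquad p\cdot m_{n+1}=0.
\]
If the codiagonal $\nabla\colon\omega\bullet D\to D$ does not factorize through $m$, then some shape with objects $K=D$, $X=\omega\bullet D$ and $W=X\times C$ has a proper model.
\end{lem}

\begin{proof}
Put $l_n=\langle\inj_n,m_n\rangle$ and $r=\langle\id,0\rangle$. We identify the group $V=\A(X,D)$ with $\A(D,D)^\omega$. Consider the subgroup and the endomorphism of $V$ given by
\[
N=\{c\cdot m\mid c\colon C\to D\}\qquad\text{and}\qquad Sx=(0,x_0,x_1,\ldots).
\]
Then $S[N]\subseteq N$, since $S(c\cdot m)=c\cdot t\cdot m$. Also $N$ contains every sequence $(x_0,0,0,\ldots)=x_0\cdot p\cdot m$.

Choose a representative in each coset of $N$, taking $0$ in $N$ itself. Let $\theta(x)$ be the representative of $Sx+N$. Then $\theta$ is constant on the cosets of $N$. For every $x\in V$ choose $c_x\colon C\to D$ with $c_x\cdot m=Sx-\theta(x)$, taking $c_0=0$. We show that $Z=D$ is a model with this $\theta$ and with
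\[
o=0,\qquad\sigma(y)=y,\qquad w(x)=[\theta(x),c_x]\colon W=X+C\to D.
\]
The morphism $w(x)\cdot l_{n+1}$ is the entry with index $n+1$ of $\theta(x)+c_x\cdot m=Sx$, that is, $x_n$. This is (M1). For (M2) let $h=[z,c]$ and $x=(x_0,h\cdot l_1,h\cdot l_2,\ldots)$. Then $x$ differs from $z+c\cdot m$ at most in the first entry, so $x-z\in N$. Hence
\[
w(x)\cdot r=\theta(x)=\theta(z)=\theta(h\cdot r).
\]
Axiom (M3) holds because $0$ is the only global element.

Finally, take $y=\id_D$. The sequence $(y,\sigma y,\ldots)$ is $\nabla$, and $\nabla-S\nabla=(\id,0,0,\ldots)\in N$. Thus $w(\nabla)\cdot r=\theta(\nabla)$ lies in $\nabla+N$. It is nonzero since $\nabla\notin N$.
\end{proof}

\begin{exa}\label{x:ab}
The coproduct formula fails for an $\aleph_1$-accessible endofunctor on abelian groups. Take $D=\mathbb Z$ and the countable group
\[
C=\{c\in\mathbb Z^\omega\mid c_{n+1}=3c_n\text{ for all but finitely many }n\}.
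\]
Let $m$ be the inclusion of the sequences with finite support, and let $p$ and $t$ be the head and the tail map. Suppose that $\Sigma\colon C\to\mathbb Z$ extends $\nabla$. Let $a_k$ be its value at the sequence $(0,\ldots,0,1,3,9,\ldots)$ with $k$ zeros. Then $a_k=1+3a_{k+1}$, that is, $2a_k+1=3(2a_{k+1}+1)$. So the odd integer $2a_0+1$ is divisible by every power of $3$, which is impossible. Now apply Lemma~\ref{l:additive} and Proposition~\ref{p:model}.

By Remark~\ref{r:transfer} the same conclusion holds for groups and for monoids. In particular, ``finitary'' cannot be replaced by ``$\aleph_1$-accessible'' in Corollary~\ref{c:relative} or in Theorem~\ref{t:main}.
\end{exa}

\begin{rem}\label{r:pure}
Let $\A$ be additive and locally finitely presentable. We recall the following.
\begin{enumerate}[label=(\alph*)]
\item The \emph{pure} monomorphisms are the filtered colimits of split monomorphisms in the arrow category, see \cite[Proposition~2.30]{ar}. The category is \emph{pure semisimple} if all of them split. A ring is \emph{left pure semisimple} if its category of left modules is pure semisimple; see \cite{hz} for a survey.
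\item Let $K$ be finitely presentable. A \emph{subgroup of finite definition} of $\A(K,D)$ consists of all morphisms factorizing through a given morphism $K\to K'$ with $K'$ finitely presentable. If for every $K$ these subgroups satisfy the descending chain condition, then every pure monomorphism with domain $D$ splits. This is part of the characterization of $\Sigma$-pure-injective objects, see \cite[Section~3.5]{cb} or \cite[Theorem~12.3.4]{kr}.
\end{enumerate}
\end{rem}

\begin{thm}\label{t:additive}
For every additive, locally finitely presentable category $\A$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the coproduct formula holds for all accessible endofunctors of $\A$;
\item for every accessible endofunctor with $H0\cong0$, all free algebras are corecursive;
\item $\A$ is pure semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i): The category is reversible, having a zero object. Let $c_i\colon C_i\to C$ be a colimit of a chain, and let all $m\cdot c_i$ be split monomorphisms. Then $m$ is their colimit in the arrow category, so it is pure, and hence split. Apply Corollary~\ref{c:sufficient}.

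(i)$\Rightarrow$(ii): If $H0\cong0$, then $T=0$ is the initial algebra, so $T\oplus FY=FY$.

(ii)$\Rightarrow$(iii): By Proposition~\ref{p:model} no shape has a proper model. For every object $E$ the canonical morphism $\omega\bullet E\to E^\omega$ satisfies the equations of Lemma~\ref{l:additive}, with the head and tail morphisms as $p$ and $t$. Therefore the codiagonal extends to a morphism $\Sigma\colon E^\omega\to E$.

Given an object $D$, apply this to $E=\omega\bullet D$, and put
\[
\rho=\Sigma\cdot\prod_{n<\omega}\inj_n\colon D^\omega\to\omega\bullet D.
\]
Then $\rho\cdot m_n=\inj_n$, where $m_n\colon D\to D^\omega$ is the $n$-th canonical injection. We verify the chain condition of Remark~\ref{r:pure}(b) for $D$ by a standard argument which goes back to S.~Chase \cite{ch}.

Suppose that $N_0\supsetneq N_1\supsetneq\cdots$ are subgroups of finite definition of $\A(K,D)$, with $N_n$ given by $k_n\colon K\to K_n$. Choose $a_n\in N_n\setminus N_{n+1}$ and put $a=\langle a_n\rangle\colon K\to D^\omega$. Since $K$ is finitely presentable, $\rho\cdot a$ factorizes through a finite subcoproduct. So $\pi_n\cdot\rho\cdot a=0$ for some $n$, where $\pi_n\colon\omega\bullet D\to D$ is the $n$-th projection. Write
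\[
a=\sum_{i\leq n}m_i\cdot a_i+a'.
\]
All components of $a'$ lie in $N_{n+1}$, so $a'$ factorizes through $k_{n+1}$. From $0=a_n+\pi_n\cdot\rho\cdot a'$ we get $a_n\in N_{n+1}$, a contradiction. Since $D$ was arbitrary, all pure monomorphisms split.
\end{proof}

\begin{cor}
The coproduct formula holds for all finitary endofunctors on the category of left modules over any ring. It holds for all accessible endofunctors iff the ring is left pure semisimple.
\end{cor}

\section{Posets}

The category of posets and monotone maps is reversible and has constructive monomorphisms. So the coproduct formula holds there for finitary functors, and for accessible functors preserving monomorphisms. We show that it nevertheless fails for some accessible functor.

\begin{nota}
Let $D$ be the poset with elements $a_i,b_i$ ($i<\omega$) whose only strict inequalities are $a_i<b_j$ for $i\neq j$. Let $o\colon1\to D$ be the element $a_0$, and let $I$ be the power set of $\omega$. The projections of $D^I$ are denoted by $\pi_A$ for $A\in I$. For $J\subseteq I$ define $\delta_J\colon D\to D^I$ by
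\[
\pi_A\cdot\delta_J=\begin{cases}\id&\text{if }A\in J,\\ o&\text{otherwise.}\end{cases}
\]
Finally, put $J_n=\{A\in I\mid n\in A\}$.
\end{nota}

The next lemma is an infinitary variant of the projection property of posets introduced by E.~Corominas \cite{co}. Its proof follows the ultrafilter proof of Arrow's theorem \cite{ks}.

\begin{lem}\label{l:projection}
If $h\colon D^I\to D$ is monotone and $h\cdot\delta_J=\id$ for some $J\subseteq I$, then $h$ is a projection.
\end{lem}

\begin{proof}
(1) The only upper bound of $\{a_i\mid i\neq j\}$ is $b_j$. So a monotone self-map of $D$ which fixes all $a_i$ is the identity, and dually for the $b_i$. Consequently, no other monotone self-map is comparable with $\id$.

Any two elements $v,v'$ of $D$ are joined by a zigzag $v\geq v_1\leq v_2\geq v_3\leq v'$, and so the same holds in every power of $D$. Write $d^J$ for the constant $J$-tuple with value $d$. It follows that if $d\mapsto h(d^J,v)$ is the identity for one $v\in D^{I\setminus J}$, then it is the identity for all $v$. Call $J$ \emph{decisive} in this case. A decisive set exists by hypothesis. Supersets of decisive sets are decisive, and no two decisive sets are disjoint.

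(2) We show that if a decisive set $J$ is partitioned into countably many parts, then one part is decisive. Let $g\colon D^J\to D$ arise from $h$ by fixing the remaining coordinates, so that $g(d^J)=d$. For $\nu\colon J\to\omega$ denote by $a_\nu,b_\nu\in D^J$ the corresponding tuples. Suppose that $\nu$ omits at least two values. We have $g(a_\nu)\leq b_k$ for every omitted $k$. Hence $g(a_\nu)$ is one of the entries of $a_\nu$. Dually, $g(b_\nu)$ is one of the entries of $b_\nu$.

Now let the parts be the fibres of $\nu\colon J\to\{2,3,\ldots\}$. Let $g(a_\nu)=a_i$ and $L=\nu^{-1}(i)$, and put $x*y=g(x^L,y^{J\setminus L})$. By the preceding paragraph, $a_j*a_k\in\{a_j,a_k\}$ and $b_j*b_k\in\{b_j,b_k\}$. From $a_\nu\leq(b_0^L,b_i^{J\setminus L})$ we get $a_i\leq b_0*b_i$, whence $b_0*b_i=b_0$. For $j\neq0$ this gives
\[
a_j*a_0\leq b_0*b_i=b_0,\qquad\text{and so}\qquad a_j*a_0=a_j.
\]
Also $a_0*a_0=a_0$. By (1), the map $(-)*a_0$ is the identity, and $L$ is decisive.

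(3) If $J$ and $J'$ are decisive, then $J\setminus J'$ is not, so $J\cap J'$ is decisive by (2). Thus the decisive sets form a filter, and by (2) it is a countably complete ultrafilter on $I$. Let $A$ be the set of those $n$ for which $J_n$ is decisive. Then
\[
\{A\}=\bigcap_{n\in A}J_n\cap\bigcap_{n\notin A}(I\setminus J_n)
\]
is decisive, which means that $h=\pi_A$.
\end{proof}

\begin{thm}\label{t:pos}
The coproduct formula fails for some accessible endofunctor on posets. The same is true for small categories and for simplicial sets.
\end{thm}

\begin{proof}
By Proposition~\ref{p:model} and Remark~\ref{r:transfer} it suffices to find a proper model in posets. Choose a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and write $A+k=\{n+k\mid n\in A\}$. The shape has the objects $K=D$, $X=\omega\bullet D$, $W=D^I$ and the morphisms
\[
l_n=\delta_{J_n}\qquad\text{and}\qquad r=[r_k]_{k<\omega},\quad\text{where}\quad r_k=\delta_{\{A\,\mid\, A+k\in\mathcal U\}}.
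\]
The model is carried by $D$. Put $\sigma(\id)=\id$, and $\sigma(y)=o$ for all $y\neq\id$. For a sequence $x$ of monotone self-maps of $D$ let $A_x=\{n\mid x_n=\id\}$. Define
\[
\theta([z_k]_{k<\omega})=[\sigma(z_{k+1})]_{k<\omega}\qquad\text{and}\qquad
w(x)=\begin{cases}\pi_{A_x+1}&\text{if }A_x\neq\emptyset,\\ o&\text{otherwise.}\end{cases}
\]
Axioms (M1) and (M3) are immediate. In both cases of the definition of $w$ we have
\begin{equation}\label{e:limit}
w(x)\cdot r_k=\begin{cases}\id&\text{if }A_x+k+1\in\mathcal U,\\ o&\text{otherwise.}\end{cases}
\end{equation}

For (M2) let $x=(x_0,h\cdot l_1,h\cdot l_2,\ldots)$. We need $w(x)\cdot r_k=\sigma(h\cdot r_{k+1})$ for all $k$. If $h=\pi_A$, then $A_x$ and $A$ differ at most in the element $0$. The equation then follows from \eqref{e:limit}, as $\mathcal U$ is nonprincipal. If $h$ is not a projection, then no $h\cdot\delta_J$ is the identity, by Lemma~\ref{l:projection}. In that case $A_x\subseteq\{0\}$, and both sides are $o$.

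Finally, for $y=\id$ the sequence $x=(y,\sigma y,\ldots)$ has $A_x=\omega$. By \eqref{e:limit} we get $w(x)\cdot r_0=\id\neq o$, so the model is proper.
\end{proof}

\section{Conclusions and Open Problems}

The description of free corecursive algebras as $T\oplus FY$ does not hold in the generality conjectured in \cite{ahm}. We have seen two causes of failure. If there is no morphism from $Y$ to $T$, adding generators can make two different equations have the same solutions. For finitary functors on locally finitely presentable categories the formula holds as soon as such a morphism exists, and it holds for all functors and all $Y$ precisely in the finitely reversible categories. The second cause needs infinitary operations, whose values can depend on the generators and still solve a recursive equation. In additive locally finitely presentable categories it is absent precisely when all pure monomorphisms split.

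Two questions remain open. The first is to characterize all locally presentable categories on which the formula holds for every accessible endofunctor. Reversibility is necessary (Corollary~\ref{c:necessary}) but not sufficient (Theorem~\ref{t:pos}), and the sufficient condition of Corollary~\ref{c:sufficient} has been proved necessary only in the additive, locally finitely presentable case. The second question concerns the cases where the formula fails. By \cite[Proposition~4.1]{ahm}, $MY$ is always a strong quotient of the free Bloom algebra $T\oplus FY$. Is there a direct description of that quotient?

\begin{thebibliography}{99}

\bibitem{ahm}
J.~Ad\'amek, M.~Haddadi and S.~Milius.
Corecursive algebras, corecursive monads and Bloom monads.
\emph{Log. Methods Comput. Sci.} 10(3:19):1--51, 2014.

\bibitem{am}
J.~Ad\'amek and S.~Milius.
On corecursive algebras for functors preserving coproducts.
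In \emph{Proc. CALCO 2017}, LIPIcs 72, 3:1--3:15, 2017. Full version: arXiv:1703.07574.

\bibitem{ar}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem{cuv}
V.~Capretta, T.~Uustalu and V.~Vene.
Corecursive algebras: a study of general structured corecursion.
In \emph{Proc. SBMF 2009}, Lecture Notes in Comput. Sci. 5902, 84--100. Springer, 2009.

\bibitem{ch}
S.~U.~Chase.
Direct products of modules.
\emph{Trans. Amer. Math. Soc.} 97:457--473, 1960.

\bibitem{co}
E.~Corominas.
Sur les ensembles ordonn\'es projectifs et la propri\'et\'e du point fixe.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 311:199--204, 1990.

\bibitem{cb}
W.~Crawley-Boevey.
Locally finitely presented additive categories.
\emph{Comm. Algebra} 22:1641--1674, 1994.

\bibitem{hz}
B.~Huisgen-Zimmermann.
Purity, algebraic compactness, direct sum decompositions, and representation type.
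In \emph{Infinite Length Modules}, Birkh\"auser, 2000. arXiv:1407.2360.

\bibitem{ks}
A.~P.~Kirman and D.~Sondermann.
Arrow's theorem, many agents, and invisible dictators.
\emph{J. Econom. Theory} 5:267--277, 1972.

\bibitem{kr}
H.~Krause.
\emph{Homological Theory of Representations}.
Cambridge University Press, 2022.

\bibitem{smk}
E.~Schoen, J.~Master and C.~Kupke.
Relative fixed points of functors.
\emph{Fund. Inform.} 194(2), 2025. arXiv:2310.03445.

\end{thebibliography}

\end{document}
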